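# Maximum Compatible and Agreement Subtrees of Many Bounded-Degree Trees

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the NP-hard MAXIMUM COMPATIBLE TREE problem, which asks for a largest set of leaves on which $k$ given phylogenetic trees have a common refinement. We show that it can be solved in $O(kn^2)+n^{O(2^{D/2})}$ time for trees with $n$ leaves and degree at most $D$. Thus, it is polynomial for every fixed degree, however many trees there are. The exponent matches a conditional lower bound of Guillemot and Nicolas up to a constant factor. We also improve the $O(kn^3+n^d)$ bound from 1995 for MAXIMUM AGREEMENT SUBTREE, where $d$ is the smallest degree of an input tree, for every fixed $d$. For $d\le 3$, our algorithm takes $O(kn^2+n^{2.626})$ time.

## 1 Introduction

A phylogenetic study rarely ends with a single tree. Different genes, inference methods and bootstrap samples suggest different histories for the same species, and a few unstable species can hide everything that these histories have in common. A classical remedy is to discard as few species as possible so that the trees become identical, which is the MAXIMUM AGREEMENT SUBTREE problem [9]. However, a vertex with more than two children usually expresses a lack of evidence, and it should not count as a disagreement with a tree that resolves it. Asking only for a common refinement leads to the MAXIMUM COMPATIBLE TREE problem [13, 14].

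The question that we address is how hard these problems are for many trees of small degree. Let there be $k$ trees on $n$ leaves, and let $d$ and $D$ be the smallest and the largest of their degrees. MAXIMUM AGREEMENT SUBTREE is NP-hard for three trees, but polynomial for every fixed $d$ [3]. Farach et al. [8] and Bryant [6] solve it in $O(kn^3+n^d)$ time. Lee et al. [17] are faster for few trees, but their bounds are not truly subcubic once $k$ is of order $\log n$.

MAXIMUM COMPATIBLE TREE is NP-hard already for two trees [14]. It is fixed-parameter tractable in the number of discarded leaves [4] and can be solved in $O(4^{kD}n^k)$ time [10, 15], which is polynomial if both $k$ and $D$ are fixed. For unbounded $k$, Guillemot and Nicolas [12] proved that no algorithm runs in $\varphi(D)\cdot(kn)^{o(2^{D/2})}$ time, for any computable $\varphi$, unless $\mathrm{SNP}\subseteq\mathrm{SE}$, which would refute the Exponential Time Hypothesis (ETH) [16]. Their work leaves open whether fixed $D$ suffices for polynomial time. To our knowledge, this has not been resolved even for $D=3$.

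We settle this question and also speed up the agreement problem. With $\omega$ denoting the exponent of matrix multiplication, we show that

- MAXIMUM COMPATIBLE TREE can be solved in $O(kn^2)+n^{O(2^{D/2})}$ time, so the lower bound of [12] is tight (Theorem 1), and
- MAXIMUM AGREEMENT SUBTREE can be solved in $O(kn^2+n^{e(d)+\varepsilon})$ time for all fixed $d$ and $\varepsilon>0$ (Theorem 2), where
$$e(d):=\begin{cases}(3+\omega)/2 & \text{if } d\le 3,\\ d-(3-\omega)\lfloor (d-1)/3\rfloor & \text{if } d\ge 4.\end{cases}$$

Both algorithms are deterministic. A reduction from CLIQUE (Theorem 3) indicates that the second one cannot do without fast matrix multiplication.

**Preliminaries.** Trees are rooted, and each inner vertex has at least two children. The *degree* of a tree is the largest number of children of a vertex, and a tree is *binary* if its degree is at most two. We write $u\le_T v$ if $u$ is a descendant of $v$ in $T$ or $u=v$, and $\mathrm{LCA}_T$ denotes lowest common ancestors. The set of leaves below a vertex is its *cluster*. For a non-empty set $X$ of leaves, the *restriction* $T|X$ is the tree whose clusters are the non-empty intersections of $X$ with clusters of $T$. A tree *refines* another tree on the same leaves if it has all clusters of the latter.

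The input consists of trees $T_1,\dots,T_k$ on a common set $L$ of $n\ge2$ leaves. We abbreviate $\mathrm{LCA}_{T_i}$ to $\mathrm{LCA}_i$ and write $L_i(v)$ for the cluster of $v$ in $T_i$. A non-empty set $X\subseteq L$ is *compatible* if some tree refines all $T_i|X$. It is an *agreement set* if all $T_i|X$ are equal. For binary input trees, the two notions coincide.

MAXIMUM COMPATIBLE TREE (MCT)

**Input:** trees $T_1,\dots,T_k$ on $L$
**Task:** Find a largest compatible set.

MAXIMUM AGREEMENT SUBTREE (MAST)

**Input:** trees $T_1,\dots,T_k$ on $L$
**Task:** Find a largest agreement set.

**Forks and Sides.** Dynamic programs for several trees commonly work on tuples containing one vertex of each tree (see, for example, [11]). We need only the tuples that arise from pairs of leaves.

**Definition 1.** *Let $a,b\in L$ be distinct. Then, $\operatorname{fork}(a,b)$ is the $k$-tuple whose $i$th entry is $\mathrm{LCA}_i(a,b)$, and $\operatorname{side}(a,b)$ is the $k$-tuple whose $i$th entry is the child of $\mathrm{LCA}_i(a,b)$ above $a$. We call these tuples* forks *and* sides*. For a side $\sigma$, we let $L(\sigma):=\bigcap_i L_i(\sigma[i])$.*

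If $x\in L(\operatorname{side}(a,b))$ and $y\in L(\operatorname{side}(b,a))$ then, in every tree, $x$ and $y$ lie below the same two children of $\mathrm{LCA}_i(a,b)$ as $a$ and $b$ do. Hence, $\operatorname{side}(x,y)=\operatorname{side}(a,b)$ and $\operatorname{fork}(x,y)=\operatorname{fork}(a,b)$. This implies the following.

**Observation 1.** *For each side $\sigma$, we have $L(\sigma)=\{x : \operatorname{side}(x,y)=\sigma \text{ for some } y\}$. Thus, each leaf is in $L(\sigma)$ for fewer than $n$ sides $\sigma$, and $\sum_\sigma |L(\sigma)|\le n^2$.*

**Preprocessing.** We start by giving integer names to all forks and sides. For each tree in turn, we tabulate the new entry of all pairs $(a,b)$ in $O(n^2)$ time, radix sort the pairs by their old name and their new entry, and rename them. After $O(kn^2)$ time, we can look up and compare forks and sides in constant time, and Observation 1 gives us all sets $L(\sigma)$. The input trees are not needed afterwards.

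## 2 Maximum Compatible Tree

We search for the common refinement itself. Since we cannot afford to remember which leaves have been used, we allow labels to repeat. We will see that conditions of bounded range exclude both repetitions and conflicts.

**Definition 2.** *A* sketch *is a binary tree $S$ with a labeling $r:V(S)\to L$ such that each inner vertex has the same label as one of its children. We denote the children of an inner vertex $w$ by $w_0$ and $w_1$, and the set of labels of the leaves below a vertex $u$ by $X_u$. Two incomparable vertices $c,c'$ with $w=\mathrm{LCA}_S(c,c')$ are* consistent *if $r(c)\ne r(c')$, $r(w_0)\neq r(w_1)$, and*
$$\operatorname{fork}(r(c),r(c'))=\operatorname{fork}(r(w_0),r(w_1)).$$
*The sketch is* consistent *if all incomparable pairs are, and* locally consistent *if all incomparable pairs at distance at most $D+1$ are.*

Note that $r(u)\in X_u$ for all $u$, and that the leaves of a consistent sketch have distinct labels. In the terminology of Böcker and Dress [5], the next lemma says that $X$ is compatible if and only if $\operatorname{fork}$ induces a symbolic ultrametric on $X$.

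**Lemma 1.** *A set $X\subseteq L$ is compatible if and only if it is the set of leaf labels of a consistent sketch.*

*Proof.* "⇒": Let $S$ refine all $T_i|X$. By refining further, we may assume that $S$ is binary. Label each inner vertex like one of its children. Consider an inner vertex $w$ and leaves $a\in X_{w_0}$ and $b\in X_{w_1}$. The set $L_i(\mathrm{LCA}_i(a,b))\cap X$ is a cluster of $S$ containing $a$ and $b$, so it contains $X_w$. Thus, $\mathrm{LCA}_i(a,b)=\mathrm{LCA}_i(X_w)$, which does not depend on $a$ and $b$.

"⇐": Let $S$ be a consistent sketch with leaf labels $X$, and let $C=L_i(y)\cap X$ be a cluster of $T_i|X$ with $|C|\ge2$. For $w:=\mathrm{LCA}_S(C)$, there are $a\in C\cap X_{w_0}$ and $b\in C\cap X_{w_1}$. By consistency, all $a'\in X_{w_0}$ and $b'\in X_{w_1}$ satisfy $\mathrm{LCA}_i(a',b')=\mathrm{LCA}_i(a,b)\le_{T_i} y$. Hence, $C=X_w$ is a cluster of $S$. □

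The following lemma is the only place where the degree bound enters.

**Lemma 2.** *Every locally consistent sketch is consistent.*

*Proof.* Fix an input tree $T$ and let $\lambda(u):=\mathrm{LCA}_T(X_u)$ for each vertex $u$ of the sketch. We show, by induction on the height of an inner vertex $w$, that
$$\mathrm{LCA}_T(a,b)=x:=\mathrm{LCA}_T(r(w_0),r(w_1))\qquad\text{for all } a\in X_{w_0},\ b\in X_{w_1}. \tag{1}$$
Since $w_0$ and $w_1$ are consistent, $x$ is an inner vertex of $T$. Thus, (1) implies $a\ne b$, and the lemma follows by applying (1) to all input trees. Note that (1) also implies $\lambda(w)=x$.

First, we show $\lambda(w_0)\le_T x$. This is clear if $w_0$ is a leaf. Otherwise, each child $c$ of $w_0$ has distance $3\le D+1$ from $w_1$, so $\mathrm{LCA}_T(r(c),r(w_1))=x$ and $r(c)\le_T x$. By induction, $\lambda(w_0)$ is the LCA of the labels of the two children of $w_0$, so $\lambda(w_0)\le_T x$. By symmetry, $\lambda(w_1)\le_T x$. Hence, $\lambda(u)\le_T x$ for all $u$ below $w$.

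Next, start with $F:=\{w_0,w_1\}$ and, as long as $|F|\le D$ and some $u\in F$ has $\lambda(u)=x$, replace $u$ by its two children. Such a $u$ has children because $x$ is not a leaf. In the end, $|F|\le D+1$. The inner vertices of a path between two members of $F$ are among $w$ and the $|F|-2$ replaced vertices. Therefore, any two members of $F$ are at distance at most $|F|\le D+1$.

We claim that $\mathrm{LCA}_T(r(c),r(c'))=x$ for all distinct $c,c'\in F$. If the LCA of $c$ and $c'$ in the sketch is $w$, then this is local consistency. Otherwise, it is a replaced vertex $u$, and induction gives $\mathrm{LCA}_T(r(c),r(c'))=\lambda(u)=x$.

By the claim, the labels of the members of $F$ lie below distinct children of $x$, implying $|F|\le D$. So the process stopped because $\lambda(c)<_T x$ for all $c\in F$. Then, all of $X_c$ lies below the same child of $x$ as $r(c)$. Any $a\in X_{w_0}$ and $b\in X_{w_1}$ belong to $X_c$ and $X_{c'}$ for distinct $c,c'\in F$, so they lie below distinct children of $x$. This proves (1). □

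A dynamic program that stores the top $D$ levels of each subtree would now take $n^{O(2^D)}$ time. To reach the exponent $2^{D/2}$, we check each condition at the midpoint of the path that it involves. This amounts to using the usual tree decomposition of a power of a tree.

**Lemma 3.** *After preprocessing, we can find a locally consistent sketch with the most leaves in $n^{O(2^{D/2})}$ time.*

*Proof.* By Lemma 2, a locally consistent sketch has at most $n$ leaves. It can thus be placed at the top of the complete binary tree $\Gamma$ of height $n$, which we never construct explicitly. Marking unused vertices by $\bot$, the locally consistent sketches are described by the maps $\phi:V(\Gamma)\to L\cup\{\bot\}$ that satisfy the following constraints.

(C 1) The root is not mapped to $\bot$.

(C 2) For each inner vertex $w$, either $\phi(w_0)=\phi(w_1)=\bot$, or neither of them is $\bot$ and $\phi(w)\in\{\phi(w_0),\phi(w_1)\}$.

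(C 3) If $c$ and $c'$ are incomparable and at distance at most $D+1$, and no vertex of the $c$-$c'$-path is mapped to $\bot$, then $c$ and $c'$ are consistent with respect to $\phi$.

A binary tree with $\ell$ leaves has $2\ell-1$ vertices, so we want to maximize the number of vertices not mapped to $\bot$.

Let $\rho:=\lceil (D+1)/2\rceil$ and let $B(u)$ be the set of vertices at distance at most $\rho$ from $u$ in $\Gamma$. Then, $|B(u)|\le\beta:=3\cdot2^\rho-2$. Each constraint involves only the vertices of a path with at most $D+1$ edges (for (C 3), this path contains both children of the LCA). These vertices lie in $B(u)$ for a middle vertex $u$ of the path. Call a map $\psi:B(u)\to L\cup\{\bot\}$ *admissible* if it satisfies all constraints whose vertices lie in $B(u)$.

For each vertex $p$, the set $\{u: p\in B(u)\}=B(p)$ is connected in $\Gamma$. Hence, choosing a map $\phi$ that satisfies all constraints is the same as choosing an admissible map $\psi_u$ for each $u$ such that the maps of each parent and child agree on their common domain. For admissible $\psi$ on $B(u)$, define
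$$f(u,\psi):=[\psi(u)\neq\bot]+\sum_{u'\text{ child of }u}\ \max_{\psi'} f(u',\psi'),$$
where $\psi'$ ranges over the admissible maps on $B(u')$ that agree with $\psi$ on $B(u)\cap B(u')$, and $\max\varnothing=-\infty$. By induction, $f(u,\psi)$ is the largest number of vertices $p\le_\Gamma u$ with $\psi_p(p)\ne\bot$, over all such choices on the subtree of $u$ with $\psi_u=\psi$. The optimum is thus the largest value of $f$ at the root.

The constraints are invariant under all automorphisms of $\Gamma$, and any two vertices of equal depth are related by an automorphism. So their tables are equal up to renaming, and we compute only one table for each of the $n+1$ depths. A table has at most $(n+1)^\beta$ entries. After grouping the entries of the child table by their restriction to the common domain, we can fill it in $\beta^{O(1)}(n+1)^\beta$ time. Since $\rho\le D/2+1$, we have $\beta=O(2^{D/2})$. Finally, we recover the sketch by tracing the maxima back from the root, stopping at vertices mapped to $\bot$. □

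Lemmas 1, 2 and 3 together yield our main result.

**Theorem 1.** *Let $T_1,\dots,T_k$ be trees of degree at most $D$ on the same $n$ leaves. Then, we can solve MCT in $O(kn^2)+n^{O(2^{D/2})}$ time.*

Combining Theorem 1 with the lower bound of Guillemot and Nicolas [12] stated in the introduction determines the complexity of the problem.

**Corollary 1.** *MCT can be solved in polynomial time for every fixed $D$. Under ETH, the exponent $O(2^{D/2})$ is optimal up to a constant factor.*

## 3 Maximum Agreement Subtree

In this section, $d$ is a constant and $\varepsilon>0$ is arbitrarily small. We first restate the recurrence of Farach et al. [8] and Bryant [6] in terms of forks and sides. We then show how to evaluate it faster.

**Definition 3.** *For a fork $\tau$, let $G_\tau$ be the graph formed by the edges $\{\operatorname{side}(a,b),\operatorname{side}(b,a)\}$ with $\operatorname{fork}(a,b)=\tau$. Its vertices are the* sides of $\tau$*. The* weight *$m(\sigma)$ of a side $\sigma$ is the size of a largest agreement set in $L(\sigma)$, and $g(\tau)$ is the largest total weight of a clique of $G_\tau$.*

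Each side belongs to exactly one fork. Distinct sides of $\tau$ have disjoint non-empty leaf sets, so $G_\tau$ has at most $n$ vertices. The degrees in all graphs $G_\tau$ sum to at most $n^2$. Two sides $\sigma\neq\sigma'$ of $\tau$ are adjacent if and only if $\operatorname{fork}(x,y)=\tau$ for arbitrarily chosen $x\in L(\sigma)$ and $y\in L(\sigma')$, which we can test in constant time. Adjacent sides differ in every entry, so cliques have at most $d$ vertices. As weights are positive and $G_\tau$ has no isolated vertices,
$$g(\tau)>m(\sigma)\qquad\text{for each side $\sigma$ of $\tau$.}\tag{2}$$

**Lemma 4.** *The following statements hold.*

*(a) If we choose an agreement set in $L(\sigma)$ for each side $\sigma$ in a clique of $G_\tau$, then the union of these disjoint sets is an agreement set.*

*(b) If $X$ is an agreement set with $|X|\ge2$ and $a\in X$, then $g(\operatorname{fork}(a,x))\ge|X|$ for some $x\in X\setminus\{a\}$.*

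*(c) If $a,x\in L(\sigma)$ are distinct, then $L(\sigma')\subseteq L(\sigma)$ for each side $\sigma'$ of $\operatorname{fork}(a,x)$.*

*Proof.* For (a), the chosen sets lie below distinct children of $\tau[i]$ in $T_i$. So the restriction of $T_i$ to their union arises by joining their restrictions, and these do not depend on $i$.

For (b), let $X_1,\dots,X_j$ be the clusters of the children of the root in the common restriction to $X$, with $a\in X_1$, and pick $x\in X_2$. In each $T_i$, these sets lie below distinct children of $\mathrm{LCA}_i(X)=\mathrm{LCA}_i(a,x)$. Hence, they are agreement sets in the leaf sets of $j$ pairwise adjacent sides of $\operatorname{fork}(a,x)$.

For (c), note that $\sigma'[i]<_{T_i}\mathrm{LCA}_i(a,x)\le_{T_i}\sigma[i]$ for all $i$. □

By Lemma 4, the optimum of MAST is $\max_\tau g(\tau)$. Call a pair $\{a,x\}$ of distinct leaves *$t$-heavy* if $g(\operatorname{fork}(a,x))>t$. Lemma 4 also gives the following.

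**Observation 2.** *Let $t\ge1$. Then, $m(\sigma)>t$ if and only if $L(\sigma)$ contains a $t$-heavy pair.*

To *evaluate* a fork $\tau$ means to find a heaviest clique of $G_\tau$, given the weights of its sides. For this, we use that a heaviest triangle in a vertex-weighted graph with $p$ vertices can be found in $O(p^{\omega+\varepsilon})$ time, as shown by Czumaj and Lingas [7]. We combine this with the degree splitting of Alon et al. [2] and the clique reduction of Nešetřil and Poljak [19].

**Lemma 5.** *Evaluating each fork once takes $O(n^{e(d)+\varepsilon})$ time in total.*

*Proof.* Cliques with two vertices are handled by scanning all edges, which settles $d=2$.

For $d=3$, let $\Delta:=n^{(\omega-1)/2}$. Listing the triangles through all vertices of degree at most $\Delta$ takes $O(n^2\Delta)$ time in total. At most $n^2/\Delta$ vertices remain, at most $n$ of them in each graph. Applying [7] to the remaining graphs thus takes $O(n^{\omega-1+\varepsilon}\cdot n^2/\Delta)$ time. Both bounds are in $O(n^{(3+\omega)/2+\varepsilon})$.

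For $d\ge4$, let $c(h):=h-(3-\omega)\lfloor h/3\rfloor$, which is non-decreasing in $h$. A heaviest clique with $h$ vertices in a graph with $p$ vertices can be found in $O(p^{c(h)+\varepsilon})$ time. This is trivial for $h\le2$. Otherwise, try all cliques with $h\bmod 3$ vertices. In the common neighborhood of each, apply [7] to the graph on the cliques with $\lfloor h/3\rfloor$ vertices, two of which are adjacent if they are disjoint and their union is a clique.

We do this for all $h\le d-1$ in the neighborhood of each side. A side with $\delta\le n$ neighbors costs $O(\delta\cdot n^{c(d-1)-1+\varepsilon})$ time. Summing over all sides gives the exponent $1+c(d-1)+\varepsilon=e(d)+\varepsilon$. □

It remains to compute the weights. The next lemma shows that large weights can be certified by pairs meeting a small set of leaves. Hitting sets are used in a similar way for long shortest paths (see, for example, [22]).

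**Lemma 6.** *Let $1\le v\le n$, and suppose that we know all sides $\sigma$ with $m(\sigma)<v$, each with a largest agreement set $W(\sigma)\subseteq L(\sigma)$. In $O(n^2)$ time, we can find a set $H$ of $O((n/v)\log n)$ leaves such that, whenever $m(\sigma)>t\ge v$, the set $L(\sigma)$ contains a $t$-heavy pair that meets $H$.*

*Proof.* For $v=1$, take $H:=L$. Otherwise, consider the sets $W(\sigma)$ with $v/d\le m(\sigma)<v$. By Observation 1, their total size is at most $n^2$. Repeatedly add to $H$ a leaf that lies in the largest number of these sets not yet met by $H$. Each step removes at least a $v/(dn)$ fraction of them, so $|H|=O((n/v)\log n)$. With one counter per leaf, this takes $O(n^2)$ time.

We show by induction on $m(\sigma)$ that, if $m(\sigma)\ge v/d$, then some largest agreement set in $L(\sigma)$ meets $H$. For $m(\sigma)<v$, this holds by construction. Otherwise, $m(\sigma)\ge2$, and Lemma 4 gives $m(\sigma)=g(\tau)$ for a fork $\tau$ whose sides have their leaf sets in $L(\sigma)$. A heaviest clique of $G_\tau$ contains a side $\sigma'$ with $m(\sigma')\ge m(\sigma)/d\ge v/d$, and $m(\sigma')<m(\sigma)$ by (2). Choose a largest agreement set for each side of the clique, taking one that meets $H$ for $\sigma'$. By Lemma 4(a), their union is as required.

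The lemma follows by applying Lemma 4(b) to such a set and one of its leaves in $H$. □

We now search small sides directly and large sides by matrix multiplication, balancing the two as in Matoušek's algorithm for dominance products [18].

**Lemma 7.** *After preprocessing, we can compute the weight and a largest agreement set $W(\sigma)\subseteq L(\sigma)$ of every side $\sigma$ in $O(n^{(3+\omega)/2+\varepsilon})$ time, plus the time for evaluating each fork once.*

*Proof.* We proceed in rounds $t=1,\dots,n$. After round $t$, each side with $m(\sigma)\le t$ is *settled*, that is, $m(\sigma)$ and $W(\sigma)$ are known. Each other side has a *guard*, which is a $t$-heavy pair in $L(\sigma)$. A fork is evaluated as soon as its last side is settled, and it is then put into a bucket indexed by $g(\tau)$.

By (2), all forks with $g(\tau)\le t$ have been evaluated when round $t$ starts. During this round, we can therefore list the forks with $g(\tau)=t$ and test in constant time whether a pair is $t$-heavy.

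In round $t$, we have to find a $t$-heavy pair in $L(\sigma)$ for each unsettled side $\sigma$, or to determine that there is none. In the latter case, $m(\sigma)=t$ by Observation 2. If $t=1$, then $W(\sigma)$ consists of any leaf of $L(\sigma)$. If $t>1$, then the fork $\tau$ of the previous guard has $g(\tau)=t$, and we let $W(\sigma)$ be the union of the sets $W(\sigma')$ over its heaviest clique. This is correct by Lemma 4(a) and (c). By Observation 1, settling sides takes $O(n^2)$ time overall.

To find the guards, we group the rounds into $O(\log n)$ phases. For each power of two $v\le n$, phase $v$ consists of the rounds $t$ with $v\le t<2v$, and it starts by computing the set $H$ of Lemma 6. Let $\theta:=n^{(\omega-1)/2}$. During phase $v$, a side $\sigma$ is *small* if $|L(\sigma)|\le\theta v$, and *large* otherwise.

*Small sides.* In round $v$, each unsettled small side starts scanning the pairs $\{a,x\}$ with $a\in L(\sigma)\cap H$ and $x\in L(\sigma)\setminus\{a\}$. It pauses at the first pair that is heavy for the current round, makes this pair its guard, and registers with the fork $\tau$ of the pair. The guard stays valid until round $g(\tau)$. In each later round $t$ of the phase, we resume only the scans registered with forks that have $g(\tau)=t$.

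A pair that is not $t$-heavy is not heavy in any later round. So, if a scan ends in round $t$, then no $t$-heavy pair in $L(\sigma)$ meets $H$, and $m(\sigma)=t$ by Lemma 6. Apart from $O(n^2)$ time for initialization, the cost of the phase is proportional to at most
$$\sum_{\sigma\text{ small}}|L(\sigma)\cap H|\cdot|L(\sigma)|\ \le\ \theta v\cdot n|H|\ =\ O(\theta n^2\log n),$$
where the inequality uses Observation 1.

*Large sides.* There are at most $n^2/(\theta v)$ large sides, and none if $\theta v\ge n$. So assume $\theta v<n$. In each round $t$, let $M$ be the Boolean matrix whose rows are the incidence vectors of the sets $L(\sigma)$ of the unsettled large sides, and let $A$ be the adjacency matrix of the $t$-heavy pairs. Then, $L(\sigma)$ contains a $t$-heavy pair if and only if $(MA)[\sigma,x]=1$ for some $x\in L(\sigma)$. Given $MA$, we find such an $x$ and its partner in $O(n)$ time per side.

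The product $MA$ splits into at most $2n/(\theta v)$ products of $n\times n$ matrices. Thus, the at most $v$ rounds of the phase take $O(n^{1+\omega+\varepsilon}/\theta)$ time together.

Since $\theta n^2=n^{1+\omega}/\theta=n^{(3+\omega)/2}$, the claimed bound follows. □

After the last round, all forks have been evaluated. We pick a fork maximizing $g$ and return the union of the sets $W(\sigma)$ over its heaviest clique. As $e(d)\ge(3+\omega)/2$, Lemmas 5 and 7 give the following.

**Theorem 2.** *Let $d\ge2$ and $\varepsilon>0$ be fixed, and let $T_1,\dots,T_k$ be trees on the same $n$ leaves, at least one of which has degree at most $d$. Then, we can solve MAST in $O(kn^2+n^{e(d)+\varepsilon})$ time.*

Since $\omega<3$, we have $e(d)<\max\{3,d\}$ for all $d$. The recent bound $\omega\le9/4$ [20, 21] gives $e(2)=e(3)\le2.625$.

**Corollary 2.** *If some input tree has degree at most three, then we can solve MAST in $O(kn^2+n^{2.626})$ time.*

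**A Lower Bound.** We close by relating the exponent of $n$ to clique detection. The first two trees of our construction follow the control gadget of Guillemot and Nicolas [12]. We write $ab|c$ for the tree on three leaves that has the cluster $\{a,b\}$.

**Theorem 3.** *Let $\alpha,\gamma\ge1$ be such that MAST on binary trees can be solved in $O(k^\alpha n^\gamma)$ time. Then, for every fixed $q$, we can decide whether a graph with $N$ vertices has a clique of size $3q$ in $O(N^{\gamma q+\alpha})$ time.*

*Proof.* We may assume that the graph has a clique of size $q$. For each such clique $K$, create six leaves $a^j_K,b^j_K,c^j_K$ with $j\in\{1,2\}$. They form three classes $A$, $B$ and $C$, and $A^j$ consists of the leaves $a_K^j$. For a family $P$ of cliques, $\bar P$ is its complement and $A[P]$ is the set of leaves of $A$ whose clique is in $P$ (likewise for $A^j$, $B$ and $C$).

For a vertex $z$, let $P_z$ consist of the $q$-cliques containing $z$, and let $Q_z$ consist of those not contained in the open neighborhood of $z$. Then, $K\cup K'$ is a clique of size $2q$ if and only if there is no $z$ with $K\in P_z$ and $K'\in Q_z$.

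Let $\langle Y_1,\dots,Y_j\rangle$ denote any binary tree in which all non-empty sets $Y_h$ and $Y_1\cup\dots\cup Y_h$ are clusters. We take two trees of the form $\langle A,B,C\rangle$. In the first, each class is arranged as a caterpillar. In the second, it is arranged as a caterpillar in the reverse order. For each vertex $z$, with $P=P_z$ and $Q=Q_z$, we add
$$\begin{aligned}
R_1^z&:=\langle A[P],\,B,\,A[\bar P],\,C\rangle,\\
R_2^z&:=\langle A^1[P],\,B[Q],\,A^2[P],\,A[\bar P],\,B[\bar Q],\,C\rangle,\\
R_3^z&:=\langle B,\,A[\bar P],\,C[Q],\,A[P],\,C[\bar Q]\rangle,\\
R_4^z&:=\langle A,\,B[\bar P],\,C[Q],\,B[P],\,C[\bar Q]\rangle.
\end{aligned}$$
Thus, $k=4N+2$ and $n\le6N^q$, and the construction takes $O(N^{q+1})$ time. The first two trees disagree on any three leaves of one class, so an agreement set has at most two leaves in each class. We show that there is an agreement set of size six if and only if there is a clique of size $3q$.

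"⇐": Split the clique into $q$-cliques $K,K',K''$, and take the leaves $a_K^j$, $b_{K'}^j$ and $c_{K''}^j$ for $j\in\{1,2\}$. If $K\in P_z$, then $K',K''\notin Q_z$. If $K'\in P_z$, then $K''\notin Q_z$. Hence, in the restriction of each tree, the three pairs are clusters, and so is the union of the first two. This determines the restriction.

"⇒": An agreement set of size six has two leaves in each class. By the first tree, all trees show $aa'|b$ and $ab|c$, where $a,a'$ are its leaves in $A$, and $b$ and $c$ are any of its leaves in $B$ and $C$. If $a$ and $a'$ belonged to different cliques then, for a vertex $z$ in the clique of $a$ but not in that of $a'$, the tree $R_1^z$ would show $ab|a'$. So they are $a_K^1$ and $a_K^2$ for some $K$. Let $K'$ and $K''$ be the cliques of $b$ and $c$.

- If $K\in P_z$ and $K'\in Q_z$, then $R_2^z$ shows $a_K^1b|a_K^2$.
- If $K\in P_z$ and $K''\in Q_z$, then $R_3^z$ shows $bc|a$.
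- If $K'\in P_z$ and $K''\in Q_z$, then $R_4^z$ shows $ac|b$.

All three cases are impossible, so $K\cup K'\cup K''$ is a clique of size $3q$. □

Since $\alpha$ does not depend on $q$, a combinatorial algorithm with $\gamma<3$ would refute the combinatorial Clique hypothesis (see [1]). Any algorithm with $\gamma<\omega$ would beat the $O(N^{\omega q+\varepsilon})$ bound of Nešetřil and Poljak [19] for large $q$.

## 4 Conclusion

We showed that a maximum compatible tree of arbitrarily many trees of bounded degree can be found in polynomial time and that, under ETH, the best possible exponent is $\Theta(2^{D/2})$. The reason is that compatibility can be verified along paths with at most $D+1$ edges in the solution. We also lowered the exponent for maximum agreement subtrees of many trees, for every fixed degree.

Our bounds for agreement are not tight. For binary trees, a gap remains between the exponent $(3+\omega)/2$ of Theorem 2 and the exponent $\omega$ of Theorem 3. Moreover, we have not optimized the constant in the exponent of Theorem 1, and a practical algorithm for $D=3$ would be valuable.
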